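# Penalizations of Walsh's Brownian motion by an arbitrary function of its position and local time

Claude

*Autonomous unpublished manuscript*

**Abstract:** We penalize a Walsh Brownian motion, with an arbitrary spinning measure, by a weight $f(X_t,N_t,L_t)$. Here $X_t$ is the distance to the origin, $N_t$ the ray, $L_t$ the local time, and $f$ any nonnegative function for which the penalization is defined. We give a necessary and sufficient condition for the penalized measures to converge as $t\to\infty$, and we determine all possible limits. The proof rests on a sharp inequality: up to time $s$, each penalized measure is at most $(1-s/t)^{-3/2}$ times a mixture of explicit laws. For exponential weights we deduce the phase diagram with infinitely many rays, and the optimal rate of convergence with finitely many.

**Keywords:** penalization, local time, Walsh Brownian motion, Tauberian theorem.

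**AMS classification:** 60B10, 60J65 (60G44, 60J55).

## 1. Statement of the problem and of the main results

Roynette, Vallois and Yor [13], [14] studied the penalization of a Brownian motion $B$ by a weight $f(B_t,S_t)$, where $S$ is the supremum of $B$. They proved convergence when $\iint_{y>a^+}(2y-a)f(a,y)\,da\,dy<\infty$ ([14], Theorem 1.6). They then asked what happens when this integral diverges, and answered the question for exponential $f$ ([14], Theorem 1.7).

By Lévy's theorem, this is the one-ray case of a problem on Walsh's Brownian motion. Najnudel [6] solved that problem for finitely many rays and the weights $\exp(\alpha_{N_t}X_t+\gamma L_t)$. General frameworks for other classes of weights are developed in [7] and [15], and scaling limits for exponential weights on one ray are found in [9]. To my knowledge, no necessary and sufficient condition on $f$ was known, even for one ray. The aim of this article is to give one, for every spinning measure.

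Let $E$ be a compact metric space and $\mu$ a probability with support $E$. Let $\mathbf R_E$ be the cone obtained from $\mathbf R_+\times E$ by collapsing $\{0\}\times E$ to a point. On $\Omega=\mathcal C(\mathbf R_+,\mathbf R_E\times\mathbf R_+)$ we denote by $((X_s,N_s),L_s)$ the canonical process and by $(\mathcal F_s)$ its filtration, and we put $R_s=X_s+L_s$.

Under the law $\mathbf W$ of Walsh's Brownian motion [2], $X$ is a reflected Brownian motion from $0$, and $L$ is its local time, normalized so that $L-X$ is a Brownian motion. Given $X$, the rays of the excursions are independent with law $\mu$.

Let $f\ge0$ be a Borel function such that $Z_t=\mathbf W[f(X_t,N_t,L_t)]\in(0,\infty)$ for all $t>0$. We set
$$\mathbf W^{(t)}=Z_t^{-1}f(X_t,N_t,L_t)\cdot\mathbf W,\qquad \|P-Q\|_s=\sup_{\Gamma\in\mathcal F_s}|P(\Gamma)-Q(\Gamma)|.$$
We consider three modes of convergence, each stronger than the preceding one:

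- *weak* convergence on $\Omega$;
- *setwise* convergence, that is, on each event of each $\mathcal F_s$, as in [6] and [14];
- convergence *in variation*, that is, for each $\|\cdot\|_s$.

For measures on $\mathbf R_+\times E$, the corresponding *local* modes are vague convergence, convergence on each bounded Borel set, and convergence in total variation on each bounded set.

**The limit processes.** Let $K=(\mathbf R_+\times E)\cup\{\infty\}$ be the one-point compactification, and let $\Theta=\mathbf R_+\times K$. Take independent Brownian motions $B$ in $\mathbf R$ and $\beta$ in $\mathbf R^3$, and a unit vector $\mathbf e$. Put $B^v_s=B_s+vs$ and $S^v_s=\sup_{u\le s}B^v_u$. For $\theta=(v,\lambda,k)\in\Theta$, we define a law $Q_\theta$ on $\Omega$ as follows.

- Until the time $\tau_\lambda$ at which $S^v$ reaches $\lambda$, we take $(X,L)=(S^v-B^v,S^v)$. The excursions receive independent rays of law $\mu$.
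- Afterwards, $L=\lambda$, $N=k$ and $X_{\tau_\lambda+u}=|\beta_u+vu\mathbf e|$.

Under $Q_{v,\infty}$ the first phase, a bang-bang process, lasts forever. In particular $Q_{0,\infty}=\mathbf W$.

For a probability $\pi$ on $\Theta$, let $Q_\pi=\int Q_\theta\,\pi(d\theta)$. A sub-probability $\nu$ on $\mathbf R_+\times E$ is regarded as a probability on $K$ by placing the missing mass at $\infty$, and we write $Q_{v,\nu}=Q_{\delta_v\otimes\nu}$. Densities on $\mathbf R_+\times E$ always refer to $dl\,\mu(dk)$, and we identify them with the measures they define.

Our criterion involves the following integrals of $f$:
$$G(r)=\int_{x+l\le r}(x+l)f(x,k,l)\,dx\,\mu(dk)\,dl,\qquad z_t=\int_0^\infty e^{-r^2/2t}\,dG(r),$$
$$g_t(l,k)=\frac1{z_t}\int_0^\infty (x+l)\,e^{-(x+l)^2/2t}f(x,k,l)\,dx .$$

**Theorem 1:** *Fix one of the three modes. The measures $\mathbf W^{(t)}$ converge in this mode, as $t\to\infty$, if and only if both of the following conditions hold:*

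*(A) $r^{-1}\log G(r)$ has a finite limit $v$ as $r\to\infty$;*

*(B) $g_t$ converges in the corresponding local mode.*

*The limit is then $Q_{v,\nu}$. If $G(\infty)=\infty$, the measure $\nu$ is the limit in (B). If $G(\infty)<\infty$, both conditions always hold, $v=0$, and $\nu$ has the density*
$$\rho(l,k)=\frac1{G(\infty)}\int_0^\infty\Big[x f(x,k,l)+\int_l^\infty\!\!\int_E f(x,k',l')\,\mu(dk')\,dl'\Big]dx. \tag{1}$$
*As $f$ varies, every $Q_{v,\nu}$ occurs as a weak limit. The limits in each of the other two modes are exactly the $Q_{v,\nu}$ for which $\nu$ has a density.*

For one ray, the case $G(\infty)<\infty$ is Theorem 1.6 of [14], and the case $G(\infty)=\infty$ answers the question raised there. The proofs in [6] and [14] use an asymptotic equivalent of $Z_t$, which is unavailable for general $f$. We replace it by an inequality at fixed time.

**Theorem 2:** *Fix $t>0$ and $f\ge0$ with $0<Z_t<\infty$. There is an explicit probability $\pi_t$ on $\Theta$ such that, for all $0<s<t$,*
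$$\mathbf W^{(t)}\le(1-s/t)^{-3/2}\,Q_{\pi_t}\ \text{ on }\mathcal F_s,\qquad\text{and hence}\qquad\|\mathbf W^{(t)}-Q_{\pi_t}\|_s\le\frac{3s}{2t}.$$
*For each $s<t$, no smaller factor than $(1-s/t)^{-3/2}$ works for all $f$, whatever mixtures are used. Moreover, $\sup_f\inf_\pi\|\mathbf W^{(t)}-Q_\pi\|_s\ge s/(5t)$.*

Now take $f(x,k,l)=e^{\alpha_kx+\gamma l}$, where $\alpha:E\to\mathbf R$ is Borel, $\gamma\in\mathbf R$, and every $Z_t$ is finite. Let $\bar\alpha$ be the essential supremum of $\alpha$, and put $J=\{\alpha=\bar\alpha\}$ and $v=\max(\bar\alpha,\gamma,0)$. We write $\mathcal E_a$ for the exponential law of parameter $a$.

**Theorem 3:** *For these weights, $\mathbf W^{(t)}$ converges setwise exactly in the following three cases, with limit $Q_{v,\nu}$.*

| Case | Conditions on $\alpha,\gamma$ | $\nu$ |
|---|---|---|
| (a) | $\gamma\ge\max(\bar\alpha,0)$ | $0$ |
| (b) | $\bar\alpha>\gamma$, $\bar\alpha\ge0$, $\mu(J)>0$ | $\mathcal E_{\bar\alpha-\gamma}\otimes\mu(\cdot\mid J)$ |
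| (c) | $\gamma<0$, $\alpha<0$ a.e., $\int\alpha^{-2}d\mu<\infty$ | $\mathcal E_{-\gamma}\otimes\sigma$, where $\sigma$ is the probability proportional to $\big(\lvert\gamma\rvert\alpha^{-2}+\int\lvert\alpha\rvert^{-1}d\mu\big)\cdot\mu$ |

*In these cases there are $C<\infty$ and $\varepsilon_t\to0$ such that*
$$\|\mathbf W^{(t)}-Q_{v,\nu}\|_s\le C\sqrt{s/t}+\varepsilon_t\qquad(1\le s<t). \tag{2}$$
*If $E$ is finite, one can take $\varepsilon_t=0$, and the order $\sqrt{s/t}$ cannot be improved in general.*

*If $\bar\alpha=\infty$, there is no weak limit. In all remaining cases, weak convergence holds if and only if the law of $N_t$ under $\mathbf W^{(t)}$ has a weak limit $\sigma$. The limit is then $Q_{\bar\alpha,\nu}$ with $\nu=\mathcal E_{\bar\alpha-\gamma}\otimes\sigma$.*

For finite $E$, cases (a), (b), (c) cover all the parameters. Thus (2) extends the convergence of [6] from fixed $s$ to every $s=o(t)$, in variation.

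We study the laws $Q_\theta$ in Section 2. Sections 3, 4 and 5 prove Theorems 2, 1 and 3 respectively.

## 2. Study of the measures $Q_\theta$

For $a\in\mathbf R$ and $u>0$, put $D_a(u)=a\,e^{-a^2/2u}/\sqrt{2\pi u^3}$. Start Walsh's Brownian motion from $(x,k)$ with zero local time. On the event that it reaches the origin before time $u$, the law of $(X_u,N_u,L_u)$ is
$$2D_{x+y+l}(u)\,dy\,\mu(dk')\,dl \tag{3}$$
(see the lemma in Section 2 of [6]). On the complementary event, $N_u=k$, $L_u=0$, and $X_u$ has the density
$$q_u(x,y)=\frac{e^{-(y-x)^2/2u}-e^{-(y+x)^2/2u}}{\sqrt{2\pi u}}=\int_{y-x}^{y+x}D_a(u)\,da=\int_{|y-x|}^{y+x}D_a(u)\,da. \tag{4}$$
We write $\operatorname{sh}_v(x)=\sinh(vx)/v$, with $\operatorname{sh}_0(x)=x$.

**Lemma 1:** *Let $p$ be a sub-probability density, and let $H(l)=1-\int_0^l\int_Ep$. For $s>0$, the density of $Q_{v,p}$ with respect to $\mathbf W$ on $\mathcal F_s$ is $M^{v,p}_s(X_s,N_s,L_s)$, where*
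$$M^{v,p}_s(x,k,l)=e^{vl-v^2s/2}\big[H(l)e^{-vx}+p(l,k)\operatorname{sh}_v(x)\big].$$

For one ray, these are the martingales of Azéma–Yor [1] and Kennedy [5], whose role in penalization is established in [13].

**Proof:** Let $\mathbf n$ be the Itô measure of $X$ under $\mathbf W$, and let $\zeta$ be the lifetime. Let $\Pi_{\lambda,k}$ be the measure on $\mathcal F_s$ obtained as follows: run $\mathbf W$ until the time $\tau_\lambda$ at which $L$ reaches $\lambda$, attach an $\mathbf n$-excursion on the ray $k$, and restrict to $\{\tau_\lambda<s<\tau_\lambda+\zeta\}$. This measure is carried by $\{(L_s,N_s)=(\lambda,k)\}$.

We use two classical facts ([11], Chapter XII). The first is the last-exit formula $\mathbf W=\int\Pi_{\lambda,k}\,d\lambda\,\mu(dk)$ on $\mathcal F_s$. The second is that $|\beta|$ has the law $X_u\mathbf 1_{\zeta>u}\cdot\mathbf n$ on $[0,u]$.

Averaging the Cameron–Martin density over the direction $\mathbf e$ shows that $(|\beta_a+va\mathbf e|)_{a\le u}$ has the law $e^{-v^2u/2}\operatorname{sh}_v(X_u)\mathbf 1_{\zeta>u}\cdot\mathbf n$. Applying Girsanov's theorem to the first phase, we obtain, on $\mathcal F_s$,
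$$Q_{v,\lambda,k}=e^{vL_s-v^2s/2}\big[\mathbf 1_{L_s<\lambda}\,e^{-vX_s}\cdot\mathbf W+\operatorname{sh}_v(X_s)\cdot\Pi_{\lambda,k}\big]. \tag{5}$$
The second term is absent when $\lambda=\infty$. Integration in $(\lambda,k)$ proves the lemma. $\square$

**Lemma 2:** *The map $\theta\mapsto Q_\theta$ is weakly continuous, and*
$$\|Q_{v,\lambda,k}-Q_{v',\lambda,k}\|_s\le|v-v'|\sqrt s,\qquad\|Q_{v,\lambda,k}-Q_{v,\infty}\|_s\le\mathbf P(S^v_s\ge\lambda). \tag{6}$$
*Under $Q_\theta$, the variable $R_s$ has the law of $|\beta_s+vs\mathbf e|$. In particular, $Q_\pi(R_s\le a)\le\mathbf P(|\beta_s|\le a)$ for all $\pi$ and $a$.*

The assertion on $R_s$ is a form of the theorem of Rogers and Pitman [12].

**Proof:** The path on $[0,s]$ is obtained from $(B^v_u,\beta_u+vu\mathbf e)_{u\le s}$ by a Markov kernel which does not depend on $v$. For two values of $v$, the variation distance between the laws of this Brownian motion with drift is $\mathbf P(|B_1|\le|v-v'|\sqrt{s/2})$. This gives the first inequality, including for $\lambda=\infty$. The second holds because the two constructions agree until $\tau_\lambda$.

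For fixed $v$, the constructed path is almost surely continuous at any given point of $K$. Indeed, $\tau$ is almost surely continuous at a given $\lambda$, and it tends to infinity with $\lambda$. Together with (6), this proves weak continuity.

By (3), under $\mathbf W$ the variable $R_s$ has the law of $|\beta_s|$. Given $R_s=r$, the pair $(L_s,N_s)$ has the constant density $1/r$ on $[0,r]\times E$. Now
$$\int_EM_s^{v,p}(r-l,k,l)\,\mu(dk)=-e^{-v^2s/2}\frac{d}{dl}\big[H(l)e^{vl}\operatorname{sh}_v(r-l)\big].$$
Hence the law of $R_s$ under $Q_{v,p}$ has the density $e^{-v^2s/2}\operatorname{sh}_v(r)/r$ with respect to that of $|\beta_s|$. It is therefore the law of $|\beta_s+vs\mathbf e|$. Letting $p$ tend to a point mass gives the same law under $Q_\theta$. The last assertion follows because this density is nondecreasing in $r$. $\square$

**Proposition 1:** *(i) A family $Q_{\pi_t}$ converges weakly if and only if $\pi_t$ converges weakly to a probability $\pi$ on $\Theta$. The limit is $Q_\pi$, and it determines $\pi$.*

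*(ii) Fix $v$, and let $\rho_t$ be sub-probability densities. Then $Q_{v,\rho_t}$ converges in one of the three modes if and only if $\rho_t$ has a limit $\nu$ in the corresponding local mode. The limit is $Q_{v,\nu}$.*

**Proof:** (i) Sufficiency follows from Lemma 2. Under $Q_\theta$, almost surely, $R_s/s\to v$, $L_\infty=\lambda$, and $N_s=k$ for large $s$ when $\lambda<\infty$. Hence $Q_\pi$ determines $\pi$.

Suppose that $Q_{\pi_t}$ converges, and let $t_n\to\infty$. The laws of $R_1$ under $Q_{\pi_{t_n}}$ are tight, so by Lemma 2 the $v$-marginals of $\pi_{t_n}$ are tight. Since $K$ is compact, $(\pi_{t_n})$ is tight. All limit points give the same mixture, and so they coincide.

(ii) The weak mode is covered by (i). For $\Gamma\in\mathcal F_s$, write
$$Q_{v,\rho_t}(\Gamma)=Q_{v,\infty}(\Gamma)+\int\big[Q_{v,\lambda,k}(\Gamma)-Q_{v,\infty}(\Gamma)\big]\rho_t(\lambda,k)\,d\lambda\,\mu(dk).$$
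By (6), the bracket tends to $0$ as $\lambda\to\infty$, uniformly in $k$ and $\Gamma$. This proves sufficiency in the other two modes.

Conversely, suppose that $Q_{v,\rho_t}$ converges setwise or in variation. By (i), $\rho_t$ converges vaguely, so the associated functions $H_t$ converge outside a countable set. The first term of $M_1^{v,\rho_t}$ therefore converges in $L^1(\mathbf W)$. It follows that the measure on $\mathcal F_1$ defined by the second term converges in the given mode. Its image under $(L_1,N_1)$ has the density $a(l)\rho_t(l,k)$, where
$$a(l)=2e^{vl-v^2/2}\int_0^\infty D_{x+l}(1)\operatorname{sh}_v(x)\,dx.$$
This function is continuous and positive, so we may divide by it on bounded sets. $\square$

## 3. Study of the expression $\mathbf W[f(X_t,N_t,L_t)\mid\mathcal F_s]$

We prove Theorem 2 by bounding a ratio of densities from above, as Diaconis and Freedman [4] do for finite de Finetti theorems.

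We first decompose $f$ according to the value of $r=x+l$. Put
$$m(r)=\int_0^r\!\!\int_Ef(r-l,k,l)\,\mu(dk)\,dl,\qquad p_r(l,k)=\frac{f(r-l,k,l)}{m(r)}\mathbf 1_{l<r},\qquad H_r(l)=\int_l^\infty\!\!\int_Ep_r .$$
Then $dG(r)=r\,m(r)\,dr$. By (3), the law of $R_t$ under $\mathbf W^{(t)}$ is
$$\eta_t(dr)=Z_t^{-1}\,2D_r(t)m(r)\,dr=z_t^{-1}e^{-r^2/2t}\,dG(r).$$
The probability density $p_r$ is defined for $\eta_t$-almost every $r$, and $g_t=\int p_r\,\eta_t(dr)$ is the law of $(L_t,N_t)$ under $\mathbf W^{(t)}$.

By the Markov property, (3) and (4), the density of $\mathbf W^{(t)}$ on $\mathcal F_s$ is $\int\Phi_r(X_s,N_s,L_s)\,\eta_t(dr)$. Here $\Phi_r=0$ for $l\ge r$, and for $l<r$,
$$\Phi_r(x,k,l)=H_r(l)\frac{D_{r+x-l}(t-s)}{D_r(t)}+p_r(l,k)\frac{q_{t-s}(x,r-l)}{2D_r(t)}. \tag{7}$$

Define
$$w=w_t(r)=\Big(\frac rt-\frac1r\Big)^+,\qquad\kappa=\Big(\frac1r-\frac rt\Big)^+,\qquad p_{r,t}(l,k)=(1-\kappa l)p_r(l,k)+\kappa H_r(l).$$
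Since $\kappa\le1/r$, the function $p_{r,t}$ is nonnegative. Its integral over $E$ is $-\frac d{dl}[(1-\kappa l)H_r(l)]$. It is thus a probability density, with tail function $(1-\kappa l)H_r(l)$. We take
$$\pi_t=\int\delta_{w_t(r)}\otimes p_{r,t}\ \eta_t(dr).$$

**Proposition 2:** *With $c=(1-s/t)^{-3/2}$, we have $\Phi_r\le c\,M_s^{w,p_{r,t}}$.*

**Proof:** We may assume $l<r$.

**Suppose $r\ge\sqrt t$:** Then $\kappa=0$ and $p_{r,t}=p_r$. Put $u=r/t$, so that $0\le w=u-1/r\le u$. For $b\ge-r$, we use the inequalities
$$1+\frac br\le e^{b/r},\qquad\frac{(r+b)^2}{t-s}\ge2u(r+b)-u^2(t-s).$$
They give
$$\frac{D_{r+b}(t-s)}{D_r(t)}=c\Big(1+\frac br\Big)\exp\Big(\frac{r^2}{2t}-\frac{(r+b)^2}{2(t-s)}\Big)\le c\,e^{-wb-u^2s/2}\le c\,e^{-wb-w^2s/2}.$$
This bound also holds for $b<-r$, where the left side is negative.

Taking $b=x-l$ bounds the first term of (7). Integrating over $b\in[-l-x,-l+x]$ and using (4), we get
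$$\frac{q_{t-s}(x,r-l)}{2D_r(t)}\le c\,e^{wl-w^2s/2}\operatorname{sh}_w(x),$$
which bounds the second term.

**Suppose $r<\sqrt t$:** Then $w=0$. The function $\varphi(a)=ae^{-a^2/2t}$ is concave and increasing on $[0,\sqrt t]$, and decreasing afterwards. On $\mathbf R_+$ it therefore lies below its tangent at $r$. Since $\varphi'(r)/\varphi(r)=\kappa$, we have, for $a\ge0$,
$$\frac{D_a(t-s)}{D_r(t)}\le c\,\frac{\varphi(a)}{\varphi(r)}\le c\,T(a),\qquad T(a)=1-\kappa r+\kappa a.$$
Put $y=r-l$. By (4), and because $T(0)\ge0$,
$$\frac{q_{t-s}(x,y)}{2D_r(t)}\le\frac c2\int_{|y-x|}^{y+x}T(a)\,da=c\big[T(0)\min(x,y)+\kappa xy\big]\le c\,xT(y)=c\,x(1-\kappa l).$$
Consequently
$$\Phi_r\le c\big[H_r(l)(1-\kappa l+\kappa x)+p_r(l,k)\,x(1-\kappa l)\big]=c\,M_s^{0,p_{r,t}}.\qquad\square$$

**Proof of Theorem 2:** Integrating Proposition 2 against $\eta_t$ and applying Lemma 1 gives $\mathbf W^{(t)}\le c\,Q_{\pi_t}$ on $\mathcal F_s$. Hence $\mathbf W^{(t)}(\Gamma)-Q_{\pi_t}(\Gamma)\le1-1/c\le3s/(2t)$ for every $\Gamma\in\mathcal F_s$. Passing to complements gives the bound in variation.

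For optimality, take $f=e^{-n(x+l)}$. By Pitman's theorem [10], the process $R$ under $\mathbf W$ has the law of $|\beta|$. Under the weight $e^{-n|\beta_t|}$, the endpoint $\beta_t$ tends to $0$ in probability as $n\to\infty$. Given $\beta_t$, the vector $\beta_s$ is Gaussian with mean $s\beta_t/t$ and covariance $s(1-s/t)I$. Therefore
$$\mathbf W^{(t)}(R_s\le a)\underset{n\to\infty}\longrightarrow\mathbf P\big(|\beta_s|\le a(1-s/t)^{-1/2}\big),$$
whereas $Q_\pi(R_s\le a)\le\mathbf P(|\beta_s|\le a)$ for every $\pi$, by Lemma 2.

As $a\to0$, the ratio of these two Gaussian probabilities tends to $c$. For $a=\sqrt s$, their difference is at least $\mathbf P(1\le|\beta_1|^2\le1+s/t)$. This is at least $s/(5t)$, since the $\chi^2_3$ density exceeds $1/5$ on $[1,2]$. $\square$

## 4. Proof of the criterion for the existence of the limit measure

The next lemma shows that the limiting speed cannot be random. The equivalence of its last two statements is a variant of Kohlbecker's Tauberian theorem ([3], Section 4.12).

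**Lemma 3:** *If the law of $R_t/t$ under $\mathbf W^{(t)}$ converges to a probability on $\mathbf R_+$, this probability is a point mass. For $v\in\mathbf R_+$, the law converges to $\delta_v$ if and only if $r^{-1}\log G(r)\to v$.*

**Proof:** Let $h>1$ and $\delta=(1-1/h)/2$. The measure $\eta_{ht}$ is proportional to $e^{\delta r^2/t}\eta_t(dr)$. Hence, for $0\le a<b$,
$$\eta_{ht}([0,at])\ \eta_t([bt,\infty))\le e^{-\delta(b^2-a^2)t}. \tag{8}$$
Suppose that the support of the limit contains two points $v_1<v_2$. Choose $h,a,b$ with $hv_1<a<b<v_2$. Both factors on the left of (8) then have a positive lower limit, which is impossible.

**Suppose that the limit is $\delta_v$:** Apply (8) with $h=2$ and $a=2v+1$. For large $t$ and all $b>a$, we obtain $\eta_t([bt,\infty))\le2e^{-(b^2-a^2)t/4}$. Thus $(R_t/t)^2$ is uniformly integrable for large $t$, and
$$\frac d{dt}\log z_t=\int\frac{r^2}{2t^2}\,\eta_t(dr)\longrightarrow\frac{v^2}2.$$
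It follows that $\log z_t=v^2t/2+o(t)$.

We have $G(r)\le e^{r^2/2t}z_t$. Taking $t=r/u$ gives $\limsup r^{-1}\log G(r)\le u/2+v^2/(2u)$, and the infimum over $u>0$ is $v$. This suffices when $v=0$, because $G$ is nondecreasing and eventually positive.

When $v>0$, we have, for $0<\epsilon<v$ and large $t$,
$$z_t/2\le e^{-(v-\epsilon)^2t/2}\,G((v+\epsilon)t).$$
Letting $t\to\infty$ and then $\epsilon\to0$ gives $\liminf r^{-1}\log G(r)\ge v$.

**Suppose that $r^{-1}\log G(r)\to v$:** We have $z_t\ge e^{v^2t/2+o(t)}$. This follows from $z_t\ge e^{-v^2t/2}G(vt)$ if $v>0$, and from $z_t\ge z_1$ if $v=0$.

For $a<v<b$, integrate by parts and use $G(r)\le C_\epsilon e^{(v+\epsilon)r}$ for every $\epsilon>0$. The contributions of $[0,at]$ and $[bt,\infty)$ to $z_t$ are then at most $e^{(va-a^2/2)t+o(t)}$ and $e^{(vb-b^2/2)t+o(t)}$ respectively. Both are $o(z_t)$. $\square$

**Proof of Theorem 1:** By Theorem 2, the families $\mathbf W^{(t)}$ and $Q_{\pi_t}$ converge in the same modes, to the same limits. From the definition of $w_t$,
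$$|w_t(r)-r/t|\le t^{-1/2}. \tag{9}$$
If there is convergence in any mode, then $\pi_t$ converges weakly by Proposition 1. By (9), $R_t/t$ converges in law, and Lemma 3 gives (A).

Now assume (A), and put $\rho_t=\int p_{r,t}\,\eta_t(dr)$. By (6), (9) and Lemma 3,
$$\|Q_{\pi_t}-Q_{v,\rho_t}\|_s\le\int\min\big(1,\sqrt s\,|w_t(r)-v|\big)\,\eta_t(dr)\longrightarrow0. \tag{10}$$
By Proposition 1, $\mathbf W^{(t)}$ converges if and only if $\rho_t$ has a limit $\nu$ in the corresponding local mode, and the limit is then $Q_{v,\nu}$. It remains to study $\rho_t$.

**Case where $G(\infty)=\infty$.** Here $z_t\to\infty$, so $\eta_t([0,a])\le G(a)/z_t\to0$ for every $a$. Since $p_{r,t}-p_r=\kappa(H_r-lp_r)$, we have
$$\int_0^a\!\!\int_E|\rho_t-g_t|\le\int\min(2,2a/r)\,\eta_t(dr)\longrightarrow0.$$
Thus $\rho_t$ and $g_t$ have the same local limits in each mode.

**Case where $G(\infty)<\infty$.** Condition (A) holds with $v=0$, and $g_t$ converges in $L^1$ by dominated convergence. Let $\eta=dG/G(\infty)$, and define $p_{r,\infty}$ by taking $\kappa=1/r$. Then $\int p_{r,\infty}\,\eta(dr)$ is the density $\rho$ of (1). Moreover,
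$$\|p_{r,t}-p_{r,\infty}\|_{L^1}\le2r|\kappa-1/r|=2\min(1,r^2/t),\qquad\|\eta_t-\eta\|_{L^1}\le2\int(1-e^{-r^2/2t})\,\eta(dr).$$
Hence
$$\|\rho_t-\rho\|_{L^1}\le4\int\min(1,r^2/t)\,\eta(dr)\longrightarrow0. \tag{11}$$

**The possible limits.** A local setwise limit of densities vanishes on null sets, so it has a density.

Conversely, let $v$ and $\nu$ be given. Choose sub-probability densities on $[0,n]\times E$ which converge vaguely to $\nu$. If $\nu$ has a density, take its restrictions. Add a constant on $[0,n]\times E$ to obtain probability densities $\chi_n$. This constant is at most $1/n$, so $\chi_n\to\nu$ vaguely, and locally in variation if $\nu$ has a density.

Put $f(x,k,l)=e^{vr}\chi_{\lfloor r\rfloor}(l,k)$ for $r=x+l\ge1$, and $f=0$ otherwise. Then $m(r)=e^{vr}$ for $r\ge1$, so (A) holds and $G(\infty)=\infty$. Finally, $g_t=\int\chi_{\lfloor r\rfloor}\,\eta_t(dr)$ tends to $\nu$ in the required mode. $\square$

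## 5. Study of the exponential weights

We now prove Theorem 3. The constants $C$ may depend on $\alpha,\gamma,\mu$. Put $b_r(a)=\int_0^re^{(a-\gamma)y}dy$ and $b(r)=\int b_r(\alpha_k)\,\mu(dk)$. Then
$$m(r)=e^{\gamma r}b(r),\qquad p_r(l,k)=e^{(\alpha_k-\gamma)(r-l)}\,\mathbf 1_{l<r}/b(r).$$
For $a<\bar\alpha$ we have $\mu(\alpha>a)\,e^{\gamma r}b_r(a)\le m(r)\le re^{\max(\bar\alpha,\gamma)r}$. Hence $r^{-1}\log G(r)\to v=\max(\bar\alpha,\gamma,0)$. By Theorem 1, there is no weak limit if $\bar\alpha=\infty$, and we assume from now on that $\bar\alpha<\infty$.

A direct integration shows that $G(\infty)<\infty$ exactly in case (c), where $G(\infty)=\int(|\alpha|+|\gamma|)\alpha^{-2}\gamma^{-2}\,d\mu$.

By Theorem 2, (9) and (10), for $1\le s<t$ and any $\nu$,
$$\|\mathbf W^{(t)}-Q_{v,\nu}\|_s\le\frac52\sqrt{\frac st}+\sqrt s\int\Big|\frac rt-v\Big|\,\eta_t(dr)+\|Q_{v,\rho_t}-Q_{v,\nu}\|_s. \tag{12}$$

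We first show that in cases (a) and (b), with $r_0=vt+\sqrt t$,
$$\int|r-vt|\,\eta_t(dr)\le C\sqrt t,\qquad\int r^{-1}\,\eta_t(dr)\le C/r_0. \tag{13}$$
In both cases $\delta\,n(r)\le e^{-vr}m(r)\le n(r)$, for some $\delta>0$ and some increasing concave function $n$ with $n(0)=0$. In case (a), take $n=b$ and $\delta=1$. In case (b), take $n(r)=\int_0^re^{-(\bar\alpha-\gamma)l}dl$ and $\delta=\mu(J)$.

Under $\eta_t$, the variable $\xi=(r-vt)/\sqrt t$ has a density proportional to $re^{-vr}m(r)e^{-\xi^2/2}$. The integral of this function over $1\le\xi\le2$ is at least $\delta e^{-2}r_0n(r_0)$. Also $r/r_0\le1+|\xi|$, and so $n(r)\le(1+|\xi|)\,n(r_0)$ by concavity. The density of $\xi$ is therefore at most
$$\delta^{-1}e^2\,(r/r_0)(1+|\xi|)\,e^{-\xi^2/2}.$$
This proves (13). In these two cases, it remains only to bound the last term of (12).

**Case (a).** Here $p_r$ is nondecreasing in $l$ on $[0,r)$, so $1-H_r(a)\le a/r$. Hence $p_{r,t}$ gives mass at most $2a/r$ to $[0,a]\times E$. By (6) and (13),
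$$\|Q_{v,\rho_t}-Q_{v,\infty}\|_s\le2\,\mathbf E[S^v_s]\int r^{-1}\,\eta_t(dr)\le C\,\frac{vs+\sqrt s}{vt+\sqrt t}\le C\sqrt{s/t}.$$
This proves (2) with $\varepsilon_t=0$.

**Case (b).** The density $p_r$ is proportional to
$$e^{-(\bar\alpha-\gamma)l}\,e^{-(\bar\alpha-\alpha_k)(r-l)}\,\mathbf 1_{l<r}.$$
By dominated convergence, this function tends in $L^1$ to $e^{-(\bar\alpha-\gamma)l}\mathbf 1_J(k)$. If $E$ is finite, $\bar\alpha-\alpha$ has a positive lower bound off $J$, and the convergence is exponentially fast. Thus $\|p_r-\nu\|_{L^1}\to0$, and $\|p_r-\nu\|_{L^1}\le C/r$ for finite $E$.

The mean of $l$ under $p_r$ is at most $1/((\bar\alpha-\gamma)\mu(J))$, so $\|p_{r,t}-p_r\|_{L^1}\le C/r$. By (13), $\|\rho_t-\nu\|_{L^1}$ tends to $0$, and it is $O(t^{-1/2})$ for finite $E$. This proves (2).

**Case (c).** Formula (1) gives a density proportional to $e^{\gamma l}\big(|\gamma|\alpha_k^{-2}+\int|\alpha|^{-1}d\mu\big)$, as stated. Since $re^{-r^2/2t}\le\sqrt t$, we have $\int r\,\eta_t(dr)\le\sqrt t\,G(\infty)/z_1$ for $t\ge1$. The last term of (12) is bounded by (11). It is $O(1/t)$ for finite $E$, because $\eta$ then has a second moment. This proves (2).

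**Remaining case.** Here $\bar\alpha\ge0$, $\bar\alpha>\gamma$, $\mu(J)=0$ and $G(\infty)=\infty$. Let $\sigma_t$ be the law of $N_t$ under $\mathbf W^{(t)}$.

For $a<a'<\bar\alpha$ with $a'>\gamma$, the density $p_r$ gives $\{\alpha\le a\}$ a mass at most $b_r(a)/(\mu(\alpha>a')\,b_r(a'))$, which tends to $0$ as $r\to\infty$. Hence $\sigma_t(\alpha\le a)\to0$ for every $a<\bar\alpha$.

Given $r$ and $k$, the variable $l$ has a density proportional to $e^{-(\alpha_k-\gamma)l}$ on $[0,r]$. This law tends in variation to $\mathcal E_{\bar\alpha-\gamma}$ when $r\to\infty$ and $\alpha_k\to\bar\alpha$. Therefore
$$\|g_t-\mathcal E_{\bar\alpha-\gamma}\otimes\sigma_t\|_{L^1}\longrightarrow0,$$
and Theorem 1 gives the assertion on weak convergence.

Setwise convergence would force $\sigma_t$ to converge on every Borel set to a probability. This probability would vanish on the $\mu$-null set $\{\alpha\ge\bar\alpha\}$ and on each $\{\alpha\le a\}$ with $a<\bar\alpha$, which is impossible.

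**Optimality of the rate.** Take $E=\{1,2\}$ with $\mu$ uniform, $\gamma=0$ and $\alpha=(0,-1)$. The limit is $\mathbf W$, and $Z_t\le1$. Let $d$ be the last zero of $X$ before $t$. Conditioning on $X$ gives
$$\mathbf W^{(t)}(N_s=1)-\tfrac12=\frac1{4Z_t}\,\mathbf W\big[(1-e^{-X_t})\mathbf 1_{d\le s}\big].$$
The variable $d/t$ has the arcsine law, and $X_t/\sqrt{t-d}$ is an independent Rayleigh variable. Restricting to $\{d\le s/2\}$, we see that the right side is at least a positive constant times $\sqrt{s/t}$, for $1\le s<t$. Theorem 3 is proved. $\square$

**Remark 1:** The existence theorem of [6] can fail with infinitely many rays, even for smooth $\alpha$. Let $\mu$ be uniform on the unit sphere of $\mathbf R^n$, with $n\ge2$. Take $\gamma<0$ and $\alpha_k=\langle k,k_0\rangle-1$, where $k_0$ is a unit vector. Then $\int\alpha^{-2}d\mu<\infty$ if and only if $n\ge6$, and in these dimensions there is convergence in variation. For $2\le n\le5$ the convergence is only weak, and the limit process escapes along the $\mu$-null ray $k_0$.

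**Remark 2:** For $f=\psi(l)$, the density $g_t$ is proportional to $\psi(l)e^{-l^2/2t}$, so (B) always holds. Also $G(r)=\int_0^ru\Psi(u)\,du$, where $\Psi(u)=\int_0^u\psi$. Hence the penalization of Brownian motion by $\psi(S_t)$ converges if and only if $r^{-1}\log\Psi(r)$ has a finite limit $v$. The integrable case is that of [13]. If $\psi$ is not integrable, the limit is Brownian motion with drift $v$.

**Remark 3:** In general (B) does not follow from (A). Let $\chi_n$ be probability densities on $[0,2]$. Take $f=\chi_n(l)$ when $n!\le x+l<(n+1)!$ with $n\ge2$, and $f=0$ otherwise. Then $m=1$ on $[2,\infty)$, so (A) holds. Moreover $\|g_t-\chi_n\|_{L^1}\to0$ along $t=n!\,(n+1)!$. It follows that $\mathbf W^{(t)}$ converges in a given mode exactly when $(\chi_n)$ does. Thus a bounded weight may give no limit, and the three modes are distinct even for one ray.

**Remark 4:** Theorem 2 also classifies the nonnegative $\mathbf W$-martingales of mean one of the form $h(s,X_s,N_s,L_s)$, with $h$ merely Borel. They are exactly the density processes of the mixtures $Q_\pi$ for which the $K$-marginal of $\pi$ has a density on $\mathbf R_+\times E$.

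Indeed, such mixtures have densities of this form by (5). Conversely, let $Q$ be the probability defined by such a martingale, and apply Theorem 2 with $f=h(t,\cdot)$. This gives $\|Q-Q_{\pi_t}\|_s\to0$, so $Q=Q_\pi$ for a unique $\pi$, by Proposition 1. For finite $\lambda$, the law $Q_{v,\lambda,k}$ charges $\{(L_1,N_1)=(\lambda,k)\}$. Since $Q\ll\mathbf W$ on $\mathcal F_1$, the marginal of $\pi$ cannot charge a null set.

Smooth martingales of the form $h_1(s)h_2(X_s,N_s)$ were classified in [6], and time-independent local martingales on one ray in [8].
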